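\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Rmk}[Theo]{Remark}
\def\eps{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\col}{\mathsf c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The genealogy of a population with selection \\ at arbitrarily fast mutation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population of $N$ individuals in which beneficial mutations occur at rate $\mu_N$ per individual and each mutation raises fitness by $s_N$. Schweinsberg (2017) proved that the genealogy converges to the Bolthausen-Sznitman coalescent when $\mu_N$ is far smaller than $s_N$ and $s_N$ is not too small, and he left faster mutation rates open. We remove both restrictions. We assume only that selection is weak, that it acts faster than genetic drift, and that many types coexist. One formula gives the time scale in the regime of Desai, Walczak, and Fisher (2013), in the diffusive regime of Neher and Hallatschek (2013), and everywhere in between.
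\end{abstract}

\section{Introduction}

In a large asexual population with a steady supply of beneficial mutations, the ancestors of a typical individual were once among the very fittest individuals alive. There are few of these, so the luck of one of them can decide the ancestry of a positive fraction of the population. Ancestral lines should therefore merge in groups, and not two at a time as in Kingman's coalescent. The resulting genealogy is expected to be the Bolthausen-Sznitman coalescent in great generality \cite{bdmm,dwf,nh,mgfd}. This was proved in \cite{bbs} for branching Brownian motion with absorption, where selection is imposed by a deterministic barrier.

We work with the following model. There are $N$ individuals, initially without mutations. Mutations hit each individual at rate $\mu=\mu_N$, and the type of an individual is the number of mutations it carries. If $M(t)$ is the mean type at time $t$, then type $j$ has fitness $\max\{0,1+s(j-M(t))\}$, where $s=s_N$. Deaths occur at rate one per individual. Each vacancy is filled at once by a copy of a parent, drawn from all $N$ individuals with probability proportional to fitness.

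Desai and Fisher \cite{df} analyzed this model heuristically. Rigorous results on the fitness distribution in closely related models appear in \cite{dm,yec,kelly,rs}. As far as we know, the only rigorous description of the genealogy is due to Schweinsberg \cite{schI,schII}. With $k^\circ=\log N/\log(s/\mu)$, he assumed that
\begin{equation}\label{Aold}
\textup{(A1)}\ \ \frac{k^\circ}{\log(1/s)}\to\infty,\qquad \textup{(A2)}\ \ \frac{k^\circ\log k^\circ}{\log(s/\mu)}\to0,\qquad \textup{(A3)}\ \ sk^\circ\to0,
\end{equation}
and obtained the Bolthausen-Sznitman coalescent on the time scale $a^\circ=s^{-1}\log(s/\mu)$. These assumptions force $s=N^{-o(1)}$ and $\mu\le se^{-\sqrt{\log N}}$, and under them a single type dominates the population at a typical time. He conjectured in \cite{schI} that A2 can be weakened to $k^\circ/\log(s/\mu)\to0$, and both papers ask what happens for faster mutations. We answer this question for the genealogy. Our theorem has no upper bound on $\mu$, and it allows selection almost as weak as genetic drift.

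Section \ref{mainsec} contains the theorem, and section \ref{heursec} explains why it should hold. Section \ref{wavesec} studies a deterministic wave, and section \ref{macrosec} shows that the population follows it. Sections \ref{bpsec} to \ref{mixsec} treat the fluctuations among the fittest individuals, and section \ref{endsec} finishes the proof. No result of \cite{schI,schII} is used in the proof.

\section{Assumptions and Main Result}\label{mainsec}

Let $a=a_N$ be the unique solution in $(0,N)$ of
\begin{equation}\label{adef}
\frac{\mu s^2}{2}\int_0^a y^2e^{sy}\,dy=\log\frac Na,
\end{equation}
and put
$$L=\log(N/a),\qquad \theta=sa,\qquad k=L/\theta .$$
Here $a$ is the time scale of the genealogy, and $k$ is the order of the difference in type between the fittest individual and the mean. Our assumptions, as $N\to\infty$, are the following.

\medskip
{\bf B1}: $L\to\infty$. That is, $a$ is small compared with the neutral coalescence time $N$.

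{\bf B2}: $k\to\infty$. That is, many types coexist.

{\bf B3}: $sk\to0$. That is, the fitness differences in the population are small.
\medskip

\noindent Note that $sk=L/a$. We also suppose that $\theta\to\vartheta\in[0,\infty]$, which always holds along a subsequence.

Because the population starts far from equilibrium, the limit involves a deterministic clock. We define it through a delay $p(t)$ and a rescaled mean $m(t)$. If $\vartheta=\infty$, put $H=0$ on $[0,1]$, $t_c=0$, $p_c=T_c=1$, and $p\equiv1$. Let $m=0$ on $[0,1)$ and $m(t+1)=1+\int_t^{t+1}m$ for $t\ge0$. If $\vartheta<\infty$, define $H$ by
\begin{equation}\label{Hdef}
H(0)=H'(0)=0,\qquad H''(q)=2e^{\vartheta q}\Big/\int_0^1r^2e^{\vartheta r}\,dr .
\end{equation}
Let $t_c,p_c>0$ solve
\begin{equation}\label{tcdef}
H(t_c+p_c)-H(t_c)=p_cH'(p_c),\qquad \int_0^{p_c}r\,\big(H'(t_c+r)-H'(r)\big)\,dr=1,
\end{equation}
and put $T_c=t_c+p_c$. Let $p(t)=T_c-t$ on $[0,t_c]$ and $m=H$ on $[0,T_c]$, and extend $p$ and $m$ continuously by
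\begin{equation}\label{delay}
p(t)H''(p(t))\,p'(t)=H'(p(t))-m'(t),\qquad m'(t+p(t))=H'(p(t)),\qquad t>t_c .
\end{equation}
Lemma \ref{exist} shows that this is possible in exactly one way. For every $\vartheta$, let
$$\phi(t)=t+p(t),\qquad \psi(T)=\inf\{t\ge0:\phi(t)\ge T\},\qquad \kappa(t,T)=\int_{t\wedge\psi(T)}^{\psi(T)}\frac{\phi'(r)}{p(r)}\,dr .$$

The Bolthausen-Sznitman coalescent $(\Pi(u),u\ge0)$ on $\{1,\dots,n\}$ starts from singletons. When there are $b$ blocks, any given $j\ge2$ of them merge at rate $\int_0^1y^{j-2}(1-y)^{b-j}\,dy$.

\begin{Theo}\label{main}
Assume B1-B3 and $\theta\to\vartheta\in[0,\infty]$. Fix $n$ and $T>\phi(T_c)$. Choose $n$ individuals uniformly at time $aT$, and let $\Pi_N(u)$ be the partition that groups them according to their ancestors at time $a(T-u)$. Then, in the sense of finite-dimensional distributions,
$$\big(\Pi_N(u),\ 0<u<T-T_c\big)\ \Rightarrow\ \big(\Pi(\kappa(T-u,T)),\ 0<u<T-T_c\big).$$
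The times $T$ and $u$ may be replaced by sequences converging to them. If $\vartheta=\infty$, then $T_c=1$ and $\kappa(T-u,T)=(u-1)^+$. For every $\vartheta$, we have $\kappa(T-u,T)\to(u-1)^+$ as $T\to\infty$.
\end{Theo}

Thus, once the initial condition has been forgotten, the picture is the same for all mutation rates. No lines merge for a time $a$, and after that they merge as in the Bolthausen-Sznitman coalescent run on the time scale $a$.

\begin{Rmk}{\em
Suppose A1 and A3 hold and $k^\circ/\log(s/\mu)\to0$. Then $\log(1/s)$ and $\log(s/\mu)$ are $o(\log N)$, and $\log\log N=o(\log(s/\mu))$. Comparing the two sides of (\ref{adef}) at $a=(1\pm\eps)a^\circ$ gives $a\sim a^\circ$, $k\sim k^\circ$, and $\vartheta=\infty$. So Theorem \ref{main} contains the main theorem of \cite{schII} and its conjectured extension. It also covers, for example, $\mu=s=N^{-b}$ with $0<b<1$, where $\vartheta=\infty$ and $a\sim s^{-1}\log\log N$. Another example is fixed $\mu$ and $s=N^{-b}$ with $0<b<3/2$. There $\vartheta=0$ and $a\sim(6L/\mu s^2)^{1/3}$, which is the time scale predicted in \cite{nh}.}
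\end{Rmk}

\begin{Rmk}{\em
We expect that B1 and B2 are necessary, though we do not prove it. Without B1, genetic drift should add binary mergers, and without B2, the genealogy should proceed in discrete steps. Assumption B3 is the counterpart of A3, and we have not removed it. In particular, the case of fixed $s$ is not covered. The truncation of fitness at zero can then affect the bulk of the population.}
\end{Rmk}

\section{Heuristics and Background}\label{heursec}

\subsection{The Bolthausen-Sznitman coalescent and stable laws}\label{bssec}

Let $0<\alpha<1$, and let $z=(z_\col)$ be a probability vector on a finite set of colors. Take independent $S_\col>0$ with $E[e^{-rS_\col}]=e^{-r^\alpha}$, and let $\mathcal S_\alpha(z)$ be the random probability vector with coordinates proportional to $z_\col^{1/\alpha}S_\col$. As $\alpha\to1$, we have $\mathcal S_\alpha(z)-z\to0$ in probability, uniformly in $z$.

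We use the following known fact \cite{bs,pitman,py}. If $\alpha=e^{-u}$, then $\Pi(u)$ is distributed as the partition obtained by sampling from the normalized jumps of an $\alpha$-stable subordinator on $[0,1]$. Consequently, if the blocks of $\Pi(u)$ are colored independently according to $z$, the colors of $1,\dots,n$ are distributed as $n$ conditionally independent draws from $\mathcal S_\alpha(z)$.

\subsection{A heuristic argument for Theorem \ref{main}}

An individual of type $j$ contributes to the population $u$ time units later in proportion to $e^{suj}$. As $u$ grows, this weight moves from the bulk toward the fittest individuals, which we call the front. In equilibrium it arrives there when $u=a$, and the wave moves at speed $v=\mu e^{sa}$. Ancestral lines therefore need time $a$ to reach the front, and afterwards they follow it.

A family at the front that is ahead of schedule by a short time $\tau$ is larger than usual by a factor $e^{v\theta\tau}$. It also has a fitness advantage $sv\tau$. The logarithm of its relative size thus grows at exponential rate $sv\tau/(v\theta\tau)=1/a$. This is the scaling of Neveu's branching process, whose genealogy is the Bolthausen-Sznitman coalescent \cite{bl}.

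\subsection{Comparison with earlier methods}

The proof in \cite{schII} follows one type at a time, which is possible because each type is established before the next one appears. This fails for faster mutations. Instead, we match a branching process at the front with a deterministic bulk, as in the nonrigorous work of Fisher \cite{fisher} and Neher and Hallatschek \cite{nh}. These authors studied the backward equation (\ref{back}) for a steady wave, and found that its linearization relaxes on the time scale of the delay. Our Lemma \ref{key} is a rigorous, time-dependent form of that observation. It comes from differentiating the backward equation in time, and it needs only logarithmic information about the wave.

Approaching the coalescent through stable family sizes goes back to \cite{bl,bbs}. Integrating over the intensity of a sample, as in section \ref{famsec}, is a familiar device; see \cite{hjr}. Proposition \ref{reduce} uses the ancestral selection graph of \cite{kn}. When $\vartheta=\infty$, the function $m$ is the one found in \cite{schI}.

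\section{The limiting wave}\label{wavesec}

\begin{Lemma}\label{exist}
Let $\vartheta<\infty$. Equations (\ref{tcdef}) and (\ref{delay}) have a unique solution, and $p_c\le p\le T_c$. On $(t_c,\infty)$, the function $\phi'$ is bounded and bounded away from zero, and
\begin{equation}\label{avg}
m(\phi(t))-m(t)=p(t)H'(p(t)).
\end{equation}
\end{Lemma}

\begin{proof}
The first equation in (\ref{tcdef}) says that $e^{\vartheta t_c}=\vartheta p_c/(1-e^{-\vartheta p_c})$, or that $t_c=p_c/2$ if $\vartheta=0$. So $t_c$ increases with $p_c$, and the second equation has exactly one solution. Since $y/(1-e^{-y})<1+y$ for $y>0$, we get $t_c<p_c$ and
\begin{equation}\label{margin}
H'(T_c)<H'(p_c)+p_cH''(p_c).
\end{equation}
As long as $p\in[p_c,T_c]$ and $\phi'>0$, the value $m'(t)$ is determined by the past, so (\ref{delay}) can be solved as an ordinary differential equation. During this time $m'\le H'(T_c)$. Hence $pH''(p)\phi'=pH''(p)+H'(p)-m'$ is bounded away from zero by (\ref{margin}). Equation (\ref{avg}) holds at $t_c$, and its two sides have the same derivative. It says that $H'(p(t))$ is the average of $m'$ over $[t,\phi(t)]$.

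We have $p'(t_c+)>0$. Suppose there is a first $t>t_c$ with $p(t)\in\{p_c,T_c\}$. On $(T_c,\phi(t))$, the values of $m'$ lie strictly between $H'(p_c)$ and $H'(T_c)$. If $t<T_c$, so does the average of $m'$ over $[t,T_c]$, because $m'=H'$ increases there and has average $H'(p_c)$ over $[t_c,T_c]$. This contradicts (\ref{avg}).
\end{proof}

For every $\vartheta$, let $\Gamma(t)=\int_0^tm$ and $\HH(q)=\int_0^qH$, and define
$$K(t,T)=1+\Gamma(T)-\Gamma(t)-\HH(T-t),\qquad f(t)=K(t,\phi(t))/p(t),$$
$$p_T(t)=(\phi(t)\wedge T)-t,\qquad \gamma_T(t)=m(t+p_T(t))-H(p_T(t)),\qquad 0\le t\le T.$$
The function $f$ will bound the position of the front, and $\gamma_T$ will be the ancestral line of a typical individual at time $T$.

\begin{Lemma}\label{wave}
\begin{enumerate}
\item For $t\ge t_c$, we have $f=m\circ\phi-H(p)$ and $f'>0$. Thus $\gamma_T=f$ on $[t_c,\psi(T)]$, while $\gamma_T(t)=\partial_TK(t,T)$ for $t>\psi(T)$. If $\vartheta<\infty$, then $\gamma_T'=H'(p_T)$.
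\item If $t>T_c$, then $K(t,\cdot)$ is strictly convex on $[t,\phi(t)]$, and $K(t,T)>(T-t)f(t)$ for $t\le T<\phi(t)$.
\item We have
$$p(t)f(t)=1-\Gamma(t)+\int_0^t\big(\phi'f+H(p)\big),\qquad \Gamma(T)=\int_0^{\psi(T)}\phi'f+\int_0^TH(p_T).$$
\item As $t\to\infty$, we have $p(t)\to1$ and $\phi'(t)\to1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\vartheta=\infty$, then $f(t)=m(t+1)$, $f(0)=1$, and $f'=f-m$. So $m$ is strictly increasing on $[1,\infty)$, and parts 1, 2 and 4 follow.

Let $\vartheta<\infty$, and put $S=K-(T-t)\partial_TK$. Since $m'(T)=H'(T-\psi(T))$, we have $\partial_T^2K=m'(T)-H'(T-t)>0$ for $0<t<T<\phi(t)$. Also
\begin{equation}\label{Sder}
\partial_TS=-(T-t)\partial_T^2K,\qquad \partial_tS=m(T)-m(t)-(T-t)H'(T-t).
\end{equation}
Both derivatives vanish when $t>t_c$ and $T=\phi(t)$, and $S(t_c,T_c)=0$ by (\ref{tcdef}). Hence $S(t,\phi(t))=0$ for $t\ge t_c$. This means that $T\mapsto(T-t)f(t)$ is the tangent to $K(t,\cdot)$ at $\phi(t)$, which gives parts 1 and 2.

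For part 4, note that $m'$ is Lipschitz on $(T_c,\infty)$. Moreover $m'(T)$ is the average of $m'$ over an interval that ends at $T$ and has length in $[p_c,T_c]$. Choose $T_j\to\infty$ with $m'(T_j)\to v=\limsup m'$. The averaging property forces $m'\to v$ uniformly on $[T_j-p_c,T_j]$, and then by repetition on $[T_j-T_c,T_j]$. After $T_j$, the function $m'$ never falls below its minimum on this last interval, so $m'\to v$. Thus $p$ has a limit $p_\infty$, and $p'\to0$ by (\ref{delay}). The identity $S(t,\phi(t))=0$ reads $\int_0^{p(t)}r(m'(t+r)-H'(r))\,dr=1$. In the limit this is $\frac12\int_0^{p_\infty}r^2H''(r)\,dr=1$, so $p_\infty=1$.

For every $\vartheta$, differentiating in $t$ shows that $\Gamma(\phi(t))=\int_0^t(\phi'f+H(p))+\HH(p(t))$. This gives part 3.
\end{proof}

Let $I(v)=\sup_q(qv-H(q))$ if $\vartheta<\infty$, and let $I(v)=v$ if $\vartheta=\infty$. The next lemma provides paths along which many individuals can travel.

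\begin{Lemma}\label{paths}
For all $T,\eps>0$, there is a nondecreasing Lipschitz function $g$ on $[0,T]$ with $g(0)=0$ such that
$$h_g(t)=1+\int_0^t\big(g-I(g')\big)-\Gamma(t)$$
is strictly positive on $[0,T]$ and $h_g(T)\ge1-\eps$.
\end{Lemma}

\begin{proof}
Let $\vartheta<\infty$. By (\ref{Sder}), we have $h_{\gamma_T}(t)=S(t,\phi(t)\wedge T)$, which equals $1$ at $t=T$. We claim it is nonnegative. As $\partial_TS\le0$, it suffices to check that $S(t,T_c)\ge0$ for $t<t_c$. This holds because $\partial_tS(t,T_c)/(T_c-t)$ increases in $t$ and vanishes at $t_c$.

Choose $t^*<T$ so that $h_{\gamma_T}>0$ on $[t^*,T]$, and let $g'(t)=(1-\eta e^{Ct})\gamma_T'(t)$. Since $I$ is convex and $I(0)=0$,
$$h_g(t)-h_{\gamma_T}(t)\ge\eta\int_0^t\Big(e^{Cr}I(\gamma_T'(r))-\int_0^re^{Cy}\gamma_T'(y)\,dy\Big)dr .$$
For large $C$ the integrand is positive on $[0,t^*]$, where $I(\gamma_T')$ is bounded away from zero. Now take $\eta$ small.

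Let $\vartheta=\infty$. If $T\le1$, take $g=0$. Otherwise let $g(t)=f(t)-\eta e^{2t}$ on $[\eta^2,T-1]$, and let $g$ be linear on $[0,\eta^2]$ and constant on $[T-1,T]$. On $[0,\eta^2]$ we have $h_g\ge1-g(\eta^2)>0$. On $[\eta^2,T-1]$ we have $h_g=\eta(e^{2t}+1)/2+O(\eta^2)$. On $[T-1,T]$, the function $h_g$ is concave and ends at $1-O(\eta)$.
\end{proof}

The last lemma of this section explains the form of the clock. Let $\sigma=\vartheta/(1+\vartheta)$, with $\sigma=1$ if $\vartheta=\infty$, and put
$$\beta=\sigma(\gamma_T-m)+(1-\sigma)\gamma_T',\qquad \ell(t)=\sigma m(t)+(1-\sigma)H''(0)t.$$

\begin{Lemma}\label{clock}
On $(T_c,T)$, the function $\beta$ is positive and locally Lipschitz, and $(\beta+\ell)'/\beta=-\partial_t\kappa(t,T)$ almost everywhere.
\end{Lemma}

\begin{proof}
If $\vartheta=\infty$, then $\beta+\ell=\gamma_T$, whose derivative is $\beta$ before $T-1$ and $0$ afterwards. If $\vartheta<\infty$, we use $H''=\vartheta H'+H''(0)$ and $H'(q)=\vartheta H(q)+H''(0)q$. The first gives $(\beta+\ell)'=(1-\sigma)H''(p_T)(1+p_T')$, which vanishes after $\psi(T)$. Before $\psi(T)$, (\ref{avg}) gives $f-m=pH'(p)-H(p)$, and so $\beta=(1-\sigma)pH''(p)$. After $\psi(T)$, positivity follows for every $\vartheta$ from $\gamma_T(t)-m(t)=\partial_TK(t,T)-\partial_TK(t,t)>0$.
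\end{proof}

\section{Evolution of the population on a logarithmic scale}\label{macrosec}

From now on, time is measured in units of $a$, and we work on a fixed interval $[0,T_*]$ with $T_*$ as large as needed. The history up to time $t$ is denoted by $\F_t$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cL}$ for some $c>0$ and all large $N$. Positive constants $c$ and $C$ may vary from place to place. The constant $c$ may depend on the small parameters $\eta$ and $\delta$, but $C$ does not. The sampling time $T$ may be a convergent sequence, in which case the objects of section \ref{wavesec} are evaluated at its limit. Our estimates are locally uniform in $T$, so we do not show this in the notation.

\subsection{Some useful martingales}

The \emph{position} of type $j$ at time $t$ is $x=(j-\mu at)/k$. For an individual $i$ alive at time $t$, let $x_i(r)$ be the position of its ancestor at time $r\le t$. We call this path its \emph{line}. Let $m_N(t)$ be the mean position, and let $\Gamma_N(t)=\int_0^tm_N$. A \emph{free line} is the position of a Poisson process of rate $\mu a$. It satisfies $E[e^{Lqx(t)}]=e^{LtH_N(q)}$, where
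$$H_N(q)=\frac{\mu a}{L}\big(e^{\theta q}-1-\theta q\big).$$
By (\ref{adef}), $H_N$ is the function (\ref{Hdef}) with $\theta$ in place of $\vartheta$. In particular,
\begin{equation}\label{HN}
\mu a\theta^2/L=H_N''(0)\le6,\qquad H_N(\pm1)\le C,\qquad H_N(-q)\le3q^2\ \text{ for }q\ge0.
\end{equation}
Since $\theta=o(L)$, both $H_N$ and $H_N'$ are $e^{o(L)}$ on bounded sets. If $\vartheta<\infty$, then $H_N\to H$ locally uniformly with all derivatives. If $\vartheta=\infty$, then $H_N\to0$ uniformly on $[0,1]$, $H_N'\to0$ on $[0,1)$, and $\mu a\sim2ke^{-\theta}$. We write $\HH_N(q)=\int_0^qH_N$.

While all fitnesses are positive, a child of $i$ replaces $i'$ at rate $ab_i/N$, where $ab_i=a+L(x_i-m_N)$. Suppose each individual carries a weight $w_i$ determined by its ancestry, and all $b_i\le2$. Then replacements give $\sum w_i$
\begin{equation}\label{drift}
\text{drift } L\sum_i(x_i-m_N)w_i\quad\text{and quadratic variation at rate at most } Ca\sum_iw_i^2 .
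\end{equation}
Hence, for bounded deterministic $q(\cdot)$, the sum over $i$ of
\begin{equation}\label{W}
W_i^q(t)=\exp L\Big[\int_0^tq\,dx_i-\int_0^t\big(x_i-m_N+H_N(q)\big)\,dr\Big]
\end{equation}
is a nonnegative local martingale started from $N$.

\begin{Lemma}\label{lyap}
Let $V(t)=N^{-1}\sum_i\cosh(Lx_i(t))$ and $\zeta=\inf\{t:V(t)>e^{C_0L}\}$. If $C_0$ is large enough, then $\zeta>T_*$ w.o.p. Before $\zeta$, we have $|x_i|\le C_0+\log(2N)/L$ and $b_i=1+o(1)$.
\end{Lemma}

\begin{proof}
The bound on $x_i$ is immediate. The bound on $b_i$ follows because $L/a\to0$ and $(\log N)/a=(L+\log a)/a\to0$.

Let $w_i=\cosh(Lx_i)$, and let $y$ be the $w$-weighted mean of $L|x_i|$. Then $L|m_N|\le y$, so $V$ has drift at most $(2y+CL)V$. A replacement multiplies $V$ by $1+z$ with $|z|\le1$. The sum of $z^2$ accumulates at rate at least
$$\frac{a}{2N}\sum_{i,i'}\frac{(w_i-w_{i'})^2}{(NV)^2}=e^{-L}\Big(\frac{\sum w_i^2}{NV^2}-1\Big)\ge\frac{e^{y-L}}{2V}-1,$$
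by Jensen's inequality. For $0<\eps\le1/2$ and $|z|\le1$, we have $(1+z)^\eps\le1+\eps z-\eps z^2/16$. We handle mutations by concavity. With $\eps(t)=e^{-2t}/2$, the drift of $V^{\eps(t)}$ is therefore at most
$$\eps V^\eps\Big(2y-\frac{e^{y-L}}{32V}-2\log V+CL\Big)\le CLV^\eps,$$
as we see by maximizing over $y$. So $V^{\eps(t)}e^{-CLt}$ is a supermartingale up to time $\zeta$, with $C$ independent of $C_0$. The maximal inequality finishes the proof.
\end{proof}

All martingales below are stopped at $\zeta$.

\subsection{Reduction to the case $\log N\le5L$}

\begin{Prop}\label{reduce}
It suffices to prove Theorem \ref{main} when $\log N\le5L$.
\end{Prop}

\begin{proof}
Passing to a subsequence, suppose $\log N>5L$. Let $N'=\lceil e^{4L}\rceil$, $s'=sN/N'$, and $\mu'=\mu N/N'$. For these parameters the time scale is $aN'/N$, the quantities $L$, $\theta$, $k$, and $\mu a$ are unchanged, and B1-B3 hold. We show that the two genealogies are close. The following applies to either population, whose size we call $N$.

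Fix a large constant $D$ and consider a modified model. At each death, a candidate parent $i$ is drawn uniformly. With probability $DL/a$, a challenger $i''$ is also drawn uniformly, along with a uniform $z\in[0,D]$. The challenger becomes the parent if $x_{i''}-x_i>z$. This amounts to replacing $b_i$ by $b_i^D$, where $a(b_i^D-1)/L$ is the average over $i''$ of $x_i-x_{i''}$ truncated to $[-D,D]$.

Trace all potential ancestors of the sample backwards in the modified model. Their number $\xi$ rises by one at rate at most $DL\xi$, and it falls by one at rate at least $e^{-L}\xi(\xi-1)/2$. Hence $E[\xi^2]\le CL^2e^{2L}\le e^{3L}$ at all times. Apart from events of total rate at most $CL\xi^2/N$, the graph they form branches at rate $DL$ per line and merges at rate $e^{-L}$ per ordered pair. The genealogy of the sample is a function of this graph, the variables $z$, and mutations placed on the graph at rate $\mu a$. Since $Le^{3L}/N\to0$, the two modified models have the same sample genealogy up to $o(1)$ in total variation.

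It remains to undo the modification. Let the state of an individual record its type and its ancestors at the times of interest. Fix an event concerning the partitions, and let $G(t,\cdot)$ be its probability in the modified model, given the state at time $t$. Changing the state of one individual changes $G$ by at most the probability that this individual is a potential ancestor, which is $E[\xi]/N\le e^{2L}/N$. So along the original process, $G$ has drift at most
$$\frac{e^{2L}}{N}\sum_ia|b_i-b_i^D|\le\frac{2e^{2L}}{N}\sum_iL\big(|x_i|-D/2\big)^+\le4e^{2L-DL/2}\,V$$
in absolute value. Before $\zeta$, this tends to zero if $D>2C_0+4$.
\end{proof}

From now on we assume $\log N\le5L$. Then all positions are bounded by a constant before $\zeta$.

\begin{Lemma}\label{modulus}
Fix $\eta>0$ and $c_0\in(0,1]$. There is $\delta>0$ such that, w.o.p., no line moves by more than $\eta$ within time $e^{-c_0L}$, and no line decreases by more than $\eta$ within time $\delta$.
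\end{Lemma}

\begin{proof}
Fix $\lambda\in\mathbb R$, and take $q=\lambda\one_{(r,\infty)}$ in (\ref{W}), with $r$ in a grid of mesh $e^{-c_0L}$. By the maximal inequality, w.o.p.\ all of these weights stay below $Ne^{2L}$. Then $\lambda(x_i(t)-x_i(r))\le C+(t-r)H_N(\lambda)$ for every line and all $t\ge r$, with $C$ independent of $\lambda$. Taking $|\lambda|$ large, with both signs, gives the first claim. The second follows from the first and $H_N(-|\lambda|)\le3\lambda^2$.
\end{proof}

\subsection{The front and the mean}

\begin{Prop}\label{macro}
For each $\eta>0$, w.o.p.\ we have $|\Gamma_N(t)-\Gamma(t)|\le\eta$ and $\max_ix_i(t)\le f(t)+\eta$ for all $t\le T_*$.
\end{Prop}

\begin{proof}
Suppose the claim about $\Gamma_N$ holds on $[0,t_*]$ for every $\eta$, as it does for $t_*=0$. We prove the claim about $x_i$ on $[0,t_*]$, and then the claim about $\Gamma_N$ on $[0,\phi(t_*)]$. Since $\phi(t_*)\ge t_*+p_c$, finitely many repetitions suffice.

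\emph{Step 1: the front.} Integration by parts and part 3 of Lemma \ref{wave} give
$$W_i^p(t)=\exp L\Big[1+p(t)(x_i(t)-f(t))-\int_0^t\phi'(x_i-f)+\Gamma_N(t)-\Gamma(t)+o(1)\Big].$$
Let $\eps(t)=\eta e^{Ct}$, with $C$ so large that $\int_0^t\phi'\eps\le p_c\eps(t)/2$. Stop the process if $|\Gamma_N-\Gamma|$ reaches $p_c\eta/8$. When a line first reaches $f+\eps$, its weight is at least $e^{(1+c_0)L}$, where $c_0=p_c\eta/4$. Freeze that weight in the sum and give the descendants weight zero. The sum remains a local martingale, so the expected number of such first crossings is at most $Ne^{-(1+c_0)L}=ae^{-c_0L}$.

Each crossing individual founds a family. Its size $Y$ rises at rate at most $(a+CL)Y(1-Y/N)$ and falls at rate at least $(a-CL)Y(1-Y/N)$. By comparison with a time-changed linear birth and death process, the probability that the family reaches size $N/2$ or survives for time $\Delta$ is at most $C(L+1/\Delta)/a$. Take $\Delta=e^{-c_0L/2}$. Then w.o.p.\ no such family survives for time $\Delta$. Any line above $f+\eps$ has therefore crossed within the last $\Delta$ time units, and by Lemma \ref{modulus} it is at most $2\eta$ above. This proves the claim, as $\eta$ is arbitrary.

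\emph{Step 2: the upper bound on $\Gamma_N$.} For $\psi(T)\le t\le T$, part 3 of Lemma \ref{wave} gives
\begin{equation}\label{WT}
W_i^{p_T}(t)=\exp L\Big[(T-t)x_i(t)+\HH_N(T-t)+\Gamma_N(t)-\Gamma(T)+\int_0^{\psi(T)}\phi'(f-x_i)+o(1)\Big].
\end{equation}
Let $T\le\phi(t_*)$. By Step 1, w.o.p.\ the integral is at least $-\eta$ for every line. Also $\sum_iW_i^{p_T}(T)\le Ne^{\eta L}$ w.o.p. Hence $\Gamma_N(T)\le\Gamma(T)+3\eta$. As $\Gamma_N$ is Lipschitz, such a bound holds simultaneously for all $T\le\phi(t_*)$.

\emph{Step 3: the lower bound on $\Gamma_N$.} Let $T\le\phi(t_*)$, and take $g$ from Lemma \ref{paths}. Let $\delta$ be small enough for Lemma \ref{modulus}, with $T/\delta$ an integer. Let $Y(t)$ be the number of individuals with $x_i(t)\ge g(t)$, and fix a multiple $r$ of $\delta$.

For $v\ge0$, a free line gains at least $\delta v$ in time $\delta$ with probability at least $e^{-L\delta I(v)-o(L)}$. If $\vartheta<\infty$, this is the G\"artner-Ellis lower bound. If $\vartheta=\infty$, it follows from $e^{-y}y^j/j!\ge e^{-y}(y/j)^j$ with $y=\mu a\delta$ and $j=\lceil y+k\delta v\rceil$, because $\mu a\sim2ke^{-\theta}$ and $k\to\infty$.

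Let $\omega(t,x)$ be the probability that a free line at $x$ at time $t$ is at least $g(r+\delta)$ at time $r+\delta$. Sum $\omega(t,x_i(t))\exp(-L\int_r^t(x_i-m_N))$ over the descendants of the individuals counted by $Y(r)$. By (\ref{drift}), this sum is a martingale. By convexity of $I$, it starts from at least $Y(r)\exp(-L\int_r^{r+\delta}I(g')-o(L))$. Its variance is at most $Cae^{CL\delta}Y(r)$. Here replacements are controlled by (\ref{drift}), and mutations by the fact that $\omega$ is a martingale in $[0,1]$ along a free line.

Put $h_0=\min h_g/2$, and suppose $Y(r)\ge ae^{h_0L}$. If $\delta$ is small, Chebyshev's inequality shows that w.o.p.\ the martingale ends above half of its initial value. The lines involved stay above $g(r)-\eta$, so
$$Y(r+\delta)\ge Y(r)\exp L\Big[\int_r^{r+\delta}\big(g(r)-\eta-m_N-I(g')\big)-o(1)\Big].$$
Starting from $Y(0)=ae^L$, we obtain by induction that w.o.p.
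$$Y(r)\ge a\exp L\big[h_g(r)+\Gamma(r)-\Gamma_N(r)-C(\eta+\delta)\big].$$
By Step 2, the right-hand side exceeds $ae^{h_0L}$ when $\eta$ and $\delta$ are small, so the induction continues. Finally, $Y(T)\le ae^L$ gives $\Gamma_N(T)\ge\Gamma(T)-\eps-C(\eta+\delta)$.
\end{proof}

\subsection{Tracing the ancestral lines}

The next result says that the bulk of the population at time $T$ is already determined at time $t$ if $T<\phi(t)$.

\begin{Prop}\label{lln}
Fix $t>T_c$ and $t\le T<\phi(t)$. Give individual $i$ at time $t$ the weight $e^{L(T-t)x_i(t)}$, and let $\mathcal A$ be an $\F_t$-measurable set of these individuals. For each $\eta>0$, the following hold w.o.p., with constants that are locally uniform in $T$.
\begin{enumerate}
\item The total weight is within a factor $e^{\eta L}$ of $ae^{LK(t,T)}$.
\item The fraction of the population at time $T$ descended from $\mathcal A$ is within $e^{-cL}$ of the fraction of the weight carried by $\mathcal A$.
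\item We have $|m_N(T)-\bar m(T)|\le e^{-cL}$, where $\bar m(T)$ is $H_N(T-t)$ plus the weighted mean of the $x_i(t)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $t\le r\le T$, let $Z(r)=\sum_iw_i(r)$, where
$$w_i(r)=\exp L\big[(T-r)x_i(r)+\HH_N(T-r)+\Gamma_N(r)\big].$$
By (\ref{drift}), $Z$ is a martingale. So are $\partial_TZ$ and the part of $Z$ coming from descendants of $\mathcal A$. By (\ref{drift}) and (\ref{HN}), each has quadratic variation at rate at most $ae^{o(L)}\sum w_i^2$.

Stop when a conclusion of Proposition \ref{macro} first fails. Before then, part 2 of Lemma \ref{wave} gives $w_i\le e^{L(1+\Gamma(T)-c_1+C\eta)}$, with $c_1>0$ independent of $\eta$. By (\ref{WT}), the expectation of $Z(r)$, on the event that we have not stopped, is at most $Ne^{L(\Gamma(T)+C\eta)}$. For small $\eta$, the three increments over $[t,T]$ therefore have variance at most $N^2e^{2L\Gamma(T)-c_1L/2}$. Since $Z(T)=Ne^{L\Gamma_N(T)}$, w.o.p.\ they are at most $e^{-cL}Z(T)$. This gives parts 1 and 2. Part 3 follows because $\partial_TZ/(LZ)$ equals $\bar m(T)$ at time $t$ and $m_N(T)$ at time $T$.
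\end{proof}

\begin{Lemma}\label{tube}
Fix $T_c<t<t'<T$ and $\eta>0$. Then w.o.p., all but a fraction $e^{-cL}$ of the individuals at time $T$ satisfy $|x_i-\gamma_T|\le\eta$ throughout $[t,t']$.
\end{Lemma}

\begin{proof}
Let $\eta'>0$. By (\ref{WT}), Markov's inequality, and Proposition \ref{macro}, w.o.p.\ all but a fraction $e^{-cL}$ of the lines satisfy $\int_0^{\psi(T)}\phi'|f-x_i|\le\eta'$.

Next fix $r$ with $\psi(T)\vee T_c<r<T$. Apply part 1 of Proposition \ref{lln} at time $r$, with $T$ and with $T\pm\delta$. Because $K(r,\cdot)$ has derivative $\gamma_T(r)$ at $T$, Chernoff's bound shows that the individuals with $|x_i(r)-\gamma_T(r)|>\eta'$ carry a fraction at most $e^{-cL}$ of the weight. By part 2, their descendants form a similarly small fraction at time $T$.

Thus, for any fixed $\delta>0$, almost all lines come within $\eta/3$ of $\gamma_T$ in every interval of length $\delta$ in a neighborhood of $[t,t']$. Now use the continuity of $\gamma_T$ and the bound on decreases in Lemma \ref{modulus}.
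\end{proof}

\section{Comparison with a branching process}\label{bpsec}

Fix $t_1>T_c$. Put $t_2=t_1+p_c/3$, and choose $t_0\in(T_c,t_1)$ with $t_1-t_0<p_c/3$, so that $t_2<\phi(t_0)$. Call $T$ \emph{admissible} if $t_1<\psi(T)<t_2$. In that case $t_2<T<\phi(t_2)$.

Let $\bar m$ be the function from Proposition \ref{lln} with $t=t_0$. It is $\F_{t_0}$-measurable, smooth, and nondecreasing, and it is bounded by a constant on $\{\zeta>t_0\}$. By Propositions \ref{macro} and \ref{lln}, its integral converges to that of $m$. Being monotone, $\bar m$ therefore converges to $m$ in probability, locally uniformly on $(t_0,t_2]$.

Let $\chi$ be a smooth function that is constant outside a compact set, has $0\le\chi'\le1$, and is the identity on $[-R_0,R_0]$. We take $R_0\ge3$ so large that $|x-\bar m|\le R_0$ for all positions $x$ occupied before $\zeta$, and for all $x$ within distance $3$ of $\gamma_T$. Consider the branching process in which an individual of type $j$ and position $x$ dies at rate $a$, mutates at rate $a\mu$, and gives birth at rate
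$$a\hat b_j(t)=a+L\chi(x-\bar m(t)).$$
Let $\hat P_t$ and $\hat E_t$ refer to this process, started from the actual population at time $t$.

Suppose that at some final time each individual of type $j$ is sampled independently with probability $w_j$. The probability $u_j(t)$ that a type $j$ individual at time $t$ has a sampled descendant solves
\begin{equation}\label{back}
-\partial_tu_j=a\big[(\hat b_j-1)u_j-\hat b_ju_j^2+\mu(u_{j+1}-u_j)\big],
\end{equation}
with final value $w$. For an individual $i$, we write $u_i$ for the value at its type. This system obeys a comparison principle, and $u$ is increasing and concave in $w$. We only use $w=O(L/a)$, and then $u=O(L/a)$ by comparison with a constant. If $w$ is nondecreasing in $j$, then so is $u$. The linearization of (\ref{back}) is $-\partial_tv=\mathcal Lv$, where
$$(\mathcal Lv)_j=a\big[(\hat b_j-1-2\hat b_ju_j)v_j+\mu(v_{j+1}-v_j)\big].$$

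\begin{Lemma}\label{compare}
There is a random variable $\mathcal E$ with $E[\mathcal E]\le e^{-cL}$ and the following property. Let $t_0\le t<t'\le t_2$, and take any $\F_t$-measurable rule that assigns a number $w_i=O(L/a)$ to an individual at time $t'$, according to its ancestor at time $t$ and its line. Then
$$\Big|E\Big[\prod_i(1-w_i)\,\Big|\,\F_t\Big]-\hat E_t\Big[\prod_i(1-w_i)\Big]\Big|\le E[\mathcal E\,|\,\F_t].$$
\end{Lemma}

\begin{proof}
Let $u_i(r)$ be the probability, in the branching process, that an individual with the ancestry of $i$ has a sampled descendant. It evolves by (\ref{back}) along the line. Evaluate $G(r)=\prod_i(1-u_i(r))$ in the actual population, and put $y_i=u_i/(1-u_i)$. Since $\sum b_i=N$, replacements give $G$ the drift
$$aG\sum_{i,i'}\frac{b_i}{N}\Big(\frac{1-u_i}{1-u_{i'}}-1\Big)=aG\Big(\sum y_i-\sum b_iu_i-\frac1N\sum b_iu_i\sum y_i\Big).$$
By (\ref{back}), mutations and the time derivative together give $aG(\sum\hat b_iu_i-\sum y_i)$. Before $\zeta$, we have $a(\hat b_i-b_i)=L(m_N-\bar m)$. As $G\le\exp(-\sum u_i)$, the total drift is at most $L|m_N-\bar m|+Ce^{-L}$ in absolute value. Take
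$$\mathcal E=\one_{\{\zeta\le t_2\}}+\int_{t_0}^{t_2}L|m_N-\bar m|\one_{\{r<\zeta\}}\,dr+Ce^{-L},$$
and apply part 3 of Proposition \ref{lln}.
\end{proof}

For admissible $T$, we sample at time $t_2$ with probabilities $w_j=\lambda\omega_j$, where $\lambda\le1/a$ and
$$\omega_j=\exp\big(L(T-t_2)\min\{x-f(t_2)-\eta_0,\,0\}\big).$$
Here $x$ is the position of type $j$ at time $t_2$, and $\eta_0>0$ is fixed and small. W.o.p., these are the weights of Proposition \ref{lln} up to a constant factor. By that proposition and part 2 of Lemma \ref{wave}, we can choose $\eta_0$ so that w.o.p.
\begin{equation}\label{Ybig}
ae^{cL}\le\sum_i\omega_i\le ae^L .
\end{equation}
Let $u^\lambda$ be the corresponding solution of (\ref{back}). Since $0\le a(\hat b_{j+1}-\hat b_j)\le\theta$, the function $e^{\theta(T-t)}u^\lambda_j$ is a supersolution of the system solved by $u^\lambda_{j+1}$. Therefore
\begin{equation}\label{dbound}
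d_j(t):=\frac{a\mu}{k}\Big(\frac{u^\lambda_{j+1}(t)}{u^\lambda_j(t)}-1\Big)\quad\text{satisfies}\quad 0\le d_j(t)\le H_N'(T-t)\le e^{o(L)} .
\end{equation}

\begin{Lemma}\label{off}
Let $t\in\{t_0,t_1\}$ and $\eta>0$. Say that a line strays if $|x-\gamma_T|>\eta$ somewhere on $[t,t_2]$. Then w.o.p., for all $\lambda\le1/a$,
$$\hat P_t(\text{the sample is nonempty and all sampled lines stray})\le e^{-cL}.$$
\end{Lemma}

\begin{proof}
This probability is the difference of two expectations of the kind in Lemma \ref{compare}. In the actual population, let $Y'$ and $Y$ be the sums of $\omega_i$ over the lines that do and do not stray. The difference of the two products is at most $\min\{1,\lambda Y'e^{-\lambda Y}\}\le\min\{1,Y'/Y\}$. By Lemma \ref{tube} and part 2 of Proposition \ref{lln}, this is at most $e^{-cL}$ w.o.p.
\end{proof}

In the next two sections we prove convergence in probability of quantities determined at time $t_0$ or $t_1$. By passing to subsequences, we may fix a realization for which $\bar m\to m$ and the conclusions of Lemma \ref{off} hold, for each rational $\eta$ and all large $N$.

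\section{The sizes of the families}\label{famsec}

\subsection{The rate at which an ancestral line splits}

Fix an admissible $T$. Write $u=u^\lambda$, $\gamma=\gamma_T$, $\alpha(t)=e^{-\kappa(t,T)}$, and $\la\rho,v\ra=\sum_j\rho_jv_j$. If $\rho$ solves the adjoint equation $\partial_t\rho=\mathcal L^*\rho$, then $\la\rho,v\ra'=\la\rho,\partial_tv+\mathcal Lv\ra$. In our application, $\la\rho(t),u(t)\ra$ is the probability that the sample has exactly one ancestor at time $t$.

\begin{Lemma}\label{key}
Let $t'\in\{t_0,t_1\}$, and let $\rho\ge0$ solve $\partial_t\rho=\mathcal L^*\rho$ on $[t',t_2]$. Put $A(t)=\la\rho(t),u(t)\ra$. Suppose that $A\le1$, and that for each $\eta>0$, the types with $|x-\gamma(t)|>\eta$ contribute at most $e^{-cL}$ to $A(t)$, uniformly in $t$. Then for each $t\in(t',t_2]$,
$$\alpha(t)A(t)-A(t_2)=o\big(A(t_2)+L^{-2}\big).$$
Here $\rho$ and $\lambda\le1/a$ may depend arbitrarily on $N$.
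\end{Lemma}

\begin{proof}
Equation (\ref{back}) reads $-\partial_tu=\mathcal Lu+a\hat bu^2$, so $A'=-\la\rho,a\hat bu^2\ra\le0$. Put
$$\sigma_N=\frac{L}{k+L},\qquad \ell_N(t)=\sigma_N\bar m(t)+(1-\sigma_N)H_N''(0)t,\qquad B=\frac{\la\rho,-\partial_tu\ra}{k+L}.$$
Then $\sigma_N\to\sigma$, the function $\ell_N$ is increasing, and $\ell_N\to\ell$ locally uniformly on $(t_0,t_2]$. By (\ref{HN}), $a\,\partial_t\hat b_j=-(k+L)\ell_N'\,\chi'(x-\bar m)$. Differentiating (\ref{back}) in time therefore gives the exact identity
\begin{equation}\label{Bprime}
B'=-\ell_N'\,\la\rho,\chi'(x-\bar m)\,u(1-u)\ra .
\end{equation}
In particular, $-\ell_N'A\le B'\le0$ and $B'=-\ell_N'\big((1+o(1))A+O(e^{-cL})\big)$. On the other hand, (\ref{back}) itself gives
\begin{equation}\label{Bform}
B=\sigma_N\la\rho u,\chi(x-\bar m)\ra+(1-\sigma_N)\la\rho u,d\ra+\frac{A'}{k+L}.
\end{equation}

To evaluate the middle term, let $\xi_j=\chi(x-\gamma(t))$, $D=\la\rho u,\xi\ra$, and $G=\la\rho,a\hat bu^2\xi\ra$. Then
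$$D'=\big\la\rho u,\ \partial_t\xi+(a\mu+kd)(\xi_{j+1}-\xi_j)\big\ra-G .$$
The second entry in the bracket equals $d-\gamma'$ when $|x-\gamma|\le1$. Elsewhere it is $O(e^{o(L)})$, by Taylor's formula, (\ref{dbound}), and $a\mu/k^2\le6/L$. Substituting in (\ref{Bform}), we get, locally uniformly on $(t',t_2]$,
\begin{equation}\label{Bmain}
B=(\beta+O(\eta))A+(1-\sigma_N)(D'+G)+\frac{A'}{k+L}+O(e^{-cL}).
\end{equation}
Since $au\le CL$, we also have
\begin{equation}\label{DG}
|D|\le\eta A+O(e^{-cL}),\qquad |G|\le\eta|A'|+O(e^{-cL}).
\end{equation}
At time $t_2$ we have $au\le1$, so $|A'|\le2A$. Also $\gamma(t_2)\le f(t_2)$, so $d=H_N'(T-t_2)$ near $\gamma(t_2)$. Thus (\ref{Bform}) gives
\begin{equation}\label{Bend}
B(t_2)=(\beta(t_2)+o(1))A(t_2)+O(e^{-cL}).
\end{equation}

We next bound $A$ from above. Let $\beta_0=\min_{[t',t_2]}\beta>0$, and let $\delta$ be small. Suppose $t\ge t'+2\delta$ and $A(t)\ge L^{-2}$. Both $\hat bu$ and $\xi$ are nondecreasing in $j$, so they are positively correlated under the probability weights $\rho u/A$. That is, $G\ge-A'D/A$, or equivalently $(D'+G)/A\ge(D/A)'$. Divide (\ref{Bmain}) by $A$ and integrate. Since $L^{-2}\le A\le1$ on $[t-\delta,t]$,
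$$\int_{t-\delta}^t\frac BA\ge\delta\beta_0-C\eta-o(1).$$
Taking $\eta$ much smaller than $\delta$, we find a time in $[t-\delta,t]$ at which $B/A\ge3\beta_0/4$. While $B\ge0$, (\ref{Bprime}) gives $(B/A)'\ge-\ell_N'$. Hence $B(t)\ge\beta_0A(t)/2$ if $\delta$ is small. Combining this with (\ref{Bprime}) and (\ref{Bend}), we have for all $t\ge t'+2\delta$
$$A(t)\le C\Big(A(t_2)+L^{-2}+\int_t^{t_2}A\,d\ell_N\Big).$$
Gronwall's inequality yields $A(t)\le C(A(t_2)+L^{-2})$.

Now divide $A$ and $B$ by $A(t_2)+L^{-2}$. They become bounded monotone functions on $[t'+2\delta,t_2]$, so along a subsequence they converge pointwise to limits $A_\infty$ and $B_\infty$. Integrate (\ref{Bmain}) over an interval, use (\ref{DG}), and let $\eta\to0$. This shows that $B_\infty=\beta A_\infty$ almost everywhere. By (\ref{Bprime}) and (\ref{Bend}),
$$B_\infty(t)=\beta(t_2)A_\infty(t_2)+\int_t^{t_2}A_\infty\,d\ell .$$
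So the monotone function $A_\infty$ agrees on $(t'+2\delta,t_2]$ with the Lipschitz function $B_\infty/\beta$, and it satisfies $A_\infty'=-A_\infty(\beta+\ell)'/\beta$. By Lemma \ref{clock}, $\alpha A_\infty$ is constant. Since $\alpha(t_2)=1$, the lemma follows.
\end{proof}

\subsection{Convergence to stable laws}

In this subsection, sums over $i$ run over the individuals alive at time $t_1$. We write $\alpha=\alpha(t_1)$ and $u_i^\lambda=u_i^\lambda(t_1)$.

\begin{Prop}\label{homog}
With probability tending to one, there is a unique $\lambda_*\le1/a$ such that $\sum_iu_i^{\lambda_*}=1$. In probability, $a\lambda_*\to0$ and
$$\sum_i\big|u_i^{r\lambda_*}-r^\alpha u_i^{\lambda_*}\big|\to0\qquad\text{for each }r>0.$$
\end{Prop}

\begin{proof}
Define $\rho_j(t)=\hat E_{t_0}\big[\sum_{i\text{ of type }j}\prod_{i'\ne i}(1-u_{i'}(t))\big]$. Differentiating $\hat E_{t_0}[\prod_i(1-u_i(t))]$ with respect to the values $u_j(t)$ shows that $\partial_t\rho=\mathcal L^*\rho$. The product $\rho_j(t)u_j(t)$ is the probability that the sample has exactly one ancestor at time $t$ and that this ancestor has type $j$. By Lemma \ref{off}, Lemma \ref{key} applies with $t'=t_0$. Also $A(t_2)=-\lambda\partial_\lambda\hat P_{t_0}(\text{empty sample})$, so
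\begin{equation}\label{intA}
\int A(t_2)\,\frac{d\lambda}{\lambda}\le1 .
\end{equation}

Let $v=\lambda\partial_\lambda u$. Then $0\le v\le u$, $v(t_2)=u(t_2)$, and $\la\rho,v\ra$ is constant in time. Write $\eps_N$ for a quantity that is $o(A(t_2)+L^{-2})$ uniformly in $\lambda$. Lemma \ref{key} says that $\la\rho,v-\alpha u\ra=\eps_N$ at time $t_1$.

Let $\tilde\rho$ be the solution of the adjoint equation started at time $t_1$ from the restriction of $\rho(t_1)$ to $\{j:v_j>\alpha u_j\}$. As $\tilde\rho\le\rho$, Lemma \ref{key} applies to $\tilde A=\la\tilde\rho,u\ra$ with $t'=t_1$. For each $\delta>0$ we get $\tilde A(t_2)\le\alpha(t_1+\delta)\tilde A(t_1)+\eps_N$, because $\tilde A$ is nonincreasing. Letting $\delta\to0$ slowly gives $\la\rho,(v-\alpha u)^+\ra=\tilde A(t_2)-\alpha\tilde A(t_1)\le\eps_N$ at time $t_1$. Hence, with $e=|v(t_1)-\alpha u(t_1)|$,
\begin{equation}\label{rhoe}
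\la\rho(t_1),e\ra=\eps_N .
\end{equation}

Let $F(\lambda)=\sum_iu_i^\lambda$, and fix $R>1$. Since $e\le u=o(1)$, there is $c>0$ depending on $R$ such that
$$c\,\one_{\{F\le R\}}\sum_ie_i\le\prod_i(1-u_i)-\prod_i(1-u_i-e_i)\le\sum_ie_i\prod_{i'\ne i}(1-u_{i'}).$$
By Lemma \ref{compare}, the middle expression has conditional mean at most $\la\rho(t_1),e\ra+2E[\mathcal E|\F_{t_0}]$ given $\F_{t_0}$. Integrate over $\lambda\in[e^{-2L}/a,1/a]$, a range of logarithmic length $2L$. By (\ref{intA}) and (\ref{rhoe}),
\begin{equation}\label{L1}
\int_{e^{-2L}/a}^{1/a}\one_{\{F(\lambda)\le R\}}\sum_i\big|\lambda\partial_\lambda u_i^\lambda-\alpha u_i^\lambda\big|\,\frac{d\lambda}{\lambda}\to0\quad\text{in probability.}
\end{equation}
By Lemma \ref{compare} at time $t_1$ and (\ref{Ybig}), we have $F(e^{-2L}/a)\to0$ and $F(1/a)\to\infty$ in probability. As $F$ is continuous and strictly increasing, $\lambda_*$ exists and is unique. Integrating the derivative of $r^{-\alpha}u_i^{r\lambda_*}$ and using (\ref{L1}), with $R$ arbitrarily large, gives the remaining claims.
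\end{proof}

Let $\pi^T$ be the probability vector $\pi^T(i)=u_i^{\lambda_*}$. Its largest entry is $O(L/a)$, which tends to zero.

\begin{Cor}\label{stable}
Color the individuals at time $t_1$ in an $\F_{t_1}$-measurable way, using a fixed finite set of inherited colors. Let $z_\col$ be the $\pi^T$-mass of color $\col$. Then the conditional law given $\F_{t_1}$ of the color frequencies at time $T$ is within $o(1)$ of the law of $\mathcal S_\alpha(z)$, in probability and in the Prokhorov metric.
\end{Cor}

\begin{proof}
Let $Y_\col$ be the sum of $\lambda_*\omega_i$ over the individuals of color $\col$ at time $t_2$. Each summand is at most $1/a$. By Lemma \ref{compare} and Proposition \ref{homog}, for all $r_\col>0$,
$$E\Big[\exp\Big(-\sum_\col r_\col Y_\col\Big)\,\Big|\,\F_{t_1}\Big]-\exp\Big(-\sum_\col z_\col r_\col^\alpha\Big)\to0$$
in probability. So $(Y_\col)$ is asymptotically distributed as $(z_\col^{1/\alpha}S_\col)$. By part 2 of Proposition \ref{lln} at time $t_2$, the frequencies at time $T$ are $Y_\col/\sum Y_{\col'}+o(1)$.
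\end{proof}

\section{Comparing two sampling times}\label{mixsec}

To iterate Corollary \ref{stable}, we need to know that $\pi^T$ hardly depends on $T$.

\begin{Prop}\label{indep}
If $T_1$ and $T_2$ are admissible, then $\sum_i|\pi^{T_1}(i)-\pi^{T_2}(i)|\to0$ in probability.
\end{Prop}

We may treat the conclusions of Proposition \ref{homog} as deterministic, again by passing to a subsequence. For $l=1,2$, let $w^l$ be the function $\lambda_*\omega$ and $\alpha_l$ the exponent associated with $T_l$. Let $u$ solve (\ref{back}) with final value $r_1w^1+r_2w^2$, and put $F(r_1,r_2)=\sum_iu_i(t_1)$ and $U=2a\hat bu$. Note that $U$ is nondecreasing in $j$.

Define a measure $\Q_l$ as follows. Choose an individual $i$ at time $t_1$ according to counting measure, and run a Poisson process $J$ of rate $a\mu$ from its type. Then weight the path by
\begin{equation}\label{FK}
\exp\Big(\int_{t_1}^{t_2}\big(L\chi(x(t)-\bar m(t))-U(t,J_t)\big)\,dt\Big)\,w^l_{J_{t_2}},
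\end{equation}
where $x(t)$ is the position of $J_t$. By the Feynman-Kac formula, the $\Q_l$-mass of the paths started from $i$ is $\partial u_i(t_1)/\partial r_l$.

\begin{Lemma}\label{meet}
Fix $\eps>0$. Suppose $r_1,r_2\in[\eps,1]$, which may depend on $N$, satisfy $F(r_1,r_2)=1$. Let $J$ and $J'$ be independent, with laws proportional to $\Q_1$ and $\Q_2$. Then with probability tending to one, $J_t=J_t'$ for some $t$.
\end{Lemma}

\begin{proof}
We first record three facts. By concavity, the total mass $\partial_1F$ of $\Q_1$ is at least $(F(2,0)-1)/2$, which converges to $(2^{\alpha_1}-1)/2>0$. The same holds for $\Q_2$.

Next, let $\rho$ solve the adjoint equation started from the population at time $t_1$. Then $\int\la\rho,a\hat bu^2\ra\,dt\le F=1$. Since $r_l\,\partial u/\partial r_l\le u$, the $\Q_l$-integral of $\int U(t,J_t)\,dt$ is at most $2/\eps$. So we may assume that
\begin{equation}\label{Ubound}
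\int U(t,J_t)\,dt+\int U(t,J_t')\,dt\le R,
\end{equation}
at a cost in probability that is small when the constant $R$ is large.

Finally, $\Q_l$ increases if $u$ is replaced by the solution with final value $r_lw^l$ alone. After this change, $r_l\Q_l(\text{the line strays})$ is at most a constant times the $\hat P_{t_1}$-probability that the sample consists of one straying individual. Fix $t_1'$ with $t_1<t_1'<\psi(T_1)\wedge\psi(T_2)$. By Lemma \ref{off}, for any $\eta>0$ we may assume that both positions stay within $\eta$ of $f$ on $[t_1,t_1']$.

\emph{Step 1: the paths come close.} Let $\nu=1$ if $\vartheta=\infty$, and let $\nu=\lceil L^{1/4}/\theta\rceil$ otherwise. Then $\nu\theta\to\infty$ and $\nu=o(k)$. Fix $[r,r']\subset[t_1,t_1']$ with $r<r'$. We claim that with probability tending to one, $|J-J'|<\nu$ somewhere on $[r,r']$.

If this fails, one path stays at least $\nu$ below the other on $[r,r']$. By (\ref{Ubound}), the lower path lies in the set $\mathcal B$ of paths that stay within $\eta$ of $f$ on $[t_1,t_1']$ and satisfy $\int_r^{r'}U(t,J_t+\nu)\,dt\le R$. So it suffices to show that $\mathcal B$ has a vanishing share of the mass of $\Q_l$.

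Let $n_1$ and $n_2$ be the numbers of jumps of $J\in\mathcal B$ in $[r,r+\delta]$ and $[r'-\delta,r']$. Choose $\nu$ of the latter jumps at random, and move them to independent uniform times in $[r,r+\delta]$. The new path lies between $J$ and $J+\nu$. It equals $J+\nu$ between the two short intervals, and it equals $J$ outside $[r,r']$. So the weight (\ref{FK}) is multiplied by at least $e^{\nu\theta(r'-r-2\delta)-R}$. The move takes the Poisson law restricted to the counts $(n_1,n_2)$ to the Poisson law restricted to $(n_1+\nu,n_2-\nu)$, multiplied by
$$\frac{(n_1+\nu)!\,(n_2-\nu)!}{n_1!\,n_2!}\le\Big(\frac{n_1+\nu}{n_2-\nu}\Big)^\nu .$$
The share of $\mathcal B$ is therefore at most
\begin{equation}\label{share}
e^{R-\nu\theta(r'-r-2\delta)}\sup_{\mathcal B}\Big(\frac{n_1+\nu}{n_2-\nu}\Big)^\nu .
\end{equation}
We have $n_1=\mu a\delta+k(f(r+\delta)-f(r)+O(\eta))$, and similarly for $n_2$. Take $\delta$ small and $\eta$ much smaller. If $\vartheta=\infty$, the supremum is bounded, so (\ref{share}) tends to zero. If $\vartheta<\infty$, we use $f'=H'(p)$ and $\mu a+kH_N'(q)=\mu ae^{\theta q}$. These give $n_1+\nu=\delta\mu ae^{\theta q_1}$ and $n_2-\nu=\delta\mu ae^{\theta q_2}$, with $q_1$ as close as we like to $p(r)$ and $q_2$ as close as we like to $p(r')$. Then (\ref{share}) is at most $\exp(R-\nu\theta(\phi(r')-\phi(r))/2)$, which tends to zero. This proves the claim. It also proves the lemma when $\vartheta=\infty$.

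\emph{Step 2: the paths meet.} Let $\vartheta<\infty$, and list the successive values of $J'-J$ on $[t_1,t_1']$. Let $\Delta_0,\dots,\Delta_{\mathsf n}$ be the part of this list from the first to the last value of modulus less than $\nu$. By Step 1, with probability tending to one this part spans the middle third of $[t_1,t_1']$. Then $\mathsf n\ge c\mu a\ge cL/\theta^2$, so $\nu^2/\mathsf n\to0$.

Condition on the sum $J+J'$ and on everything else except $\Delta_1,\dots,\Delta_{\mathsf n-1}$. We may assume that $\Delta_0,\Delta_{\mathsf n}>0$, by symmetry and because otherwise the paths meet. We may also assume that the midpoint of the two positions stays within $1$ of $f$. The conditional law of $\Delta$ is that of a simple random walk bridge, reweighted by the product of the two factors (\ref{FK}).

Let $\Phi$ be the integral of $U(t,J_t\vee J_t')$ over the time spanned by $\Delta$ if $\max|\Delta|\le k$, and let $\Phi=\infty$ otherwise. Then $\Phi$ is a nondecreasing function of $|\Delta|$. When $\Phi<\infty$, the terms involving $\chi$ depend only on $J+J'$. So, up to a constant factor, the weight is always at least $e^{-2\Phi}$, and it is at most $1$ when $\Phi<\infty$. Let $\mathcal N$ be the event that $\Delta$ has no zero, and let $P_0$ be the unweighted bridge law. The conditional probability of $\mathcal N\cap\{\Phi\le R\}$ is at most
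$$\frac{P_0(\mathcal N,\ \Phi\le R)}{E_0[e^{-2\Phi}]}\le e^{2R}\,\frac{E_0[\one_{\mathcal N}e^{-2\Phi}]}{E_0[e^{-2\Phi}]}\le e^{2R}P_0(\mathcal N).$$
The last step is the FKG inequality \cite{fkg}: under a log-supermodular measure on a finite distributive lattice, an increasing and a decreasing function are negatively correlated. To see that it applies, note that the possible paths of $|\Delta|$ form such a lattice under pointwise maximum and minimum. A path with $z$ zeros has $P_0$-probability proportional to $2^{z+\one_{\{z=0\}}}$. This is log-supermodular, because $z$ is additive over sites and $\{z=0\}$ is an increasing set closed under minima.

By the reflection principle, $P_0(\mathcal N)=O(\nu^2/\mathsf n)\to0$. As $\Phi\le R$ under (\ref{Ubound}), the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Exchanging the initial segments of $J$ and $J'$ up to their first meeting preserves $\Q_1\otimes\Q_2$. Therefore, by Lemma \ref{meet},
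$$\Theta:=\sum_i\Big|\frac{\partial_1u_i(t_1)}{\partial_1F}-\frac{\partial_2u_i(t_1)}{\partial_2F}\Big|\to0$$
uniformly on the part of the curve $\{F=1\}$ where $r_1,r_2\ge\eps$. Also $\Theta\le2$ everywhere. This curve joins $(0,1)$ to $(1,0)$, and along it the vector $(u_i(t_1))_i$ moves from $\pi^{T_2}$ to $\pi^{T_1}$. The $\ell^1$-distance traveled is
$$\int\Theta\,\partial_1F\,|dr_1|=\int\Theta\,\partial_2F\,|dr_2| .$$
By (\ref{FK}), we have $\partial_1F(r_1,r_2)\le\partial_1F(r_1,0)$, and likewise for $\partial_2F$. So the parts with $r_1<\eps$ or $r_2<\eps$ contribute at most $2F(\eps,0)+2F(0,\eps)$, which converges to $2\eps^{\alpha_1}+2\eps^{\alpha_2}$. The rest contributes at most $o(1)F(1,0)=o(1)$. Now let $\eps\to0$.
\end{proof}

\section{Convergence to the Bolthausen-Sznitman coalescent}\label{endsec}

For each $t>T_c$, take $t_1=t$ in the last three sections, and let $\pi_t=\pi^T$ for one fixed admissible $T$. By Proposition \ref{indep}, Corollary \ref{stable} holds with $\pi_t$ in place of $\pi^T$ for every $T$ with $t<\psi(T)<t+p_c/3$. The exponent is $e^{-\kappa(t,T)}$.

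\begin{proof}[Proof of Theorem \ref{main}]
Fix times $T_c<\tau_1<\dots<\tau_d<\tau_{d+1}=\psi(T)$. By adding times if necessary, we may assume that all gaps are less than $p_c/3$. Put $\alpha_r=\exp(-\int_{\tau_r}^{\tau_{r+1}}\phi'/p)$. Fix an integer $M_0$. At each time $\tau_r$ with $r\le d$, give every individual an independent uniform mark in $\{1,\dots,M_0\}$. Marks are inherited, and we include them in the filtration. The color of an individual is the sequence of marks it carries. Let $z^r$ be the distribution of colors under $\pi_{\tau_r}$.

Let $\mathcal U$ be the uniform distribution on the marks. We claim that $z^r$ converges in law to $z^r_\infty$, where
$$z^1_\infty=\mathcal U,\qquad z^{r+1}_\infty=\mathcal S_{\alpha_r}(z^r_\infty)\otimes\mathcal U,$$
with independent stable variables at each step. The vector $\pi_{\tau_r}$ does not depend on the marks, and its entries tend to zero uniformly. Hence $z^1\to\mathcal U$ and $z^{r+1}-\tilde z\otimes\mathcal U\to0$ in probability, where $\tilde z$ is the distribution of the first $r$ marks under $\pi_{\tau_{r+1}}$.

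To identify $\tilde z$, consider the frequencies of the first $r$ marks at time $T'=\phi(\tau_{r+1}+\delta)$. By Corollary \ref{stable} at time $\tau_r$, they converge in law to $\mathcal S_\alpha(z^r_\infty)$ with $\alpha=e^{-\kappa(\tau_r,T')}$. This exponent tends to $\alpha_r$ as $\delta\to0$. By Corollary \ref{stable} at time $\tau_{r+1}$, the same frequencies differ from $\tilde z$ by an amount that tends to zero in probability as $N\to\infty$ and then $\delta\to0$. The claim follows by induction. One more application of Corollary \ref{stable} shows that the color frequencies at time $T$ converge in law to $\mathcal S_{\alpha_d}(z^d_\infty)$.

Now give an independent uniform mark to each block of $\Pi(\kappa(\tau_r,T))$, for $1\le r\le d$. By the fact recalled in section \ref{bssec} and the Markov property of $\Pi$, the resulting colors of $1,\dots,n$ are distributed as $n$ draws from $\mathcal S_{\alpha_d}(z^d_\infty)$. So the colors of our sample converge in law to these. In both models, the marks determine all $d$ partitions, except on an event of probability at most $dn^2/M_0$. Letting $M_0\to\infty$ gives
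$$\big(\Pi_N(T-\tau_r)\big)_{r\le d}\Rightarrow\big(\Pi(\kappa(\tau_r,T))\big)_{r\le d}.$$

The partition $\Pi_N(u)$ becomes coarser as $u$ increases, and the limit process is continuous in probability. Letting $\tau_d\uparrow\psi(T)$ therefore shows that $\Pi_N(T-\psi(T))$ consists of singletons with probability tending to one. The same monotonicity allows $u$ to be replaced by a convergent sequence. The statement about $T\to\infty$ follows from part 4 of Lemma \ref{wave}.
\end{proof}

\end{document}
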